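\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\allowdisplaybreaks[2]

\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{^{\mathsf T}}

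\title{The Approximate Secrecy Capacity Region of the Gaussian Multiple Access Wire-Tap Channel with Arbitrary Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $K$-user Gaussian Multiple Access Wire-Tap Channel (GMAC-WT) with no degradedness assumption. The channel gains are fixed, while the $K$ transmit powers and the wire-tapper's noise level are arbitrary. We identify an explicit polytope that approximates the entire secrecy capacity region, uniformly over the powers and the noise level. For every choice of gains, it is an outer bound up to a constant. If the ratios of the distinct gains are rationally independent, which is true almost everywhere, all of its points are achievable with strong secrecy up to $o(\log P_{\max})$ bits. This determines the secure generalized degrees of freedom region for arbitrary power exponents. If the gains are also algebraic, which is true on a dense set, the gap is a constant. The secure degrees of freedom region of Xie and Ulukus is the case of equal powers. The coding scheme uses jamming signals that are aligned exactly at the receiver and only approximately at the wire-tapper. The small misalignment lets strong users hide a weak user without occupying any signal level that the weak user can reach.
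\end{abstract}

\section{Introduction}

The information theoretic study of secrecy begins with Shannon \cite{shannon}. Wyner, in \cite{wyner}, showed that channel noise can take the place of a secret key when the wire-tapper's observation is degraded. The Gaussian case was solved in \cite{leung}, and Csisz\'ar and K\"orner removed the degradedness assumption in \cite{csiszar}. For a single transmitter, these papers settle the capacity question.

Tekin and Yener, in \cite{tekin1}, introduced the GMAC-WT, in which several independent transmitters face one wire-tapper. They found the secrecy sum capacity of the degraded channel, and observed that the users can protect one another. In \cite{tekin2}, they considered general gains and proposed cooperative jamming. Ekrem and Ulukus, \cite{ekrem}, bounded the two-user degraded region to within half a bit per user. For general gains, Gaussian codebooks turned out to be far from optimal: He and Yener, \cite{he}, showed that structured jamming gives secrecy rates that grow without bound with the power. Xie and Ulukus then found, for almost all gains, that the sum secure degrees of freedom equal $K(K-1)/(K(K-1)+1)$ \cite{xie1}, and determined the secure degrees of freedom region \cite{xie2}. A finite-power scheme with the same sum degrees of freedom was given in \cite{baba}.

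Degrees of freedom describe users whose powers are all of the same order. They do not say how much a strong user can do for a weak one, or at what cost. This calls for an approximation that is uniform in the powers, as in the work of Etkin, Tse and Wang on the interference channel \cite{etw}. Fritschek and Wunder, \cite{fw}, gave bounds for two users of unequal strengths, which meet for some parameters. Chen and Geng, \cite{chen}, found the secure generalized degrees of freedom of a symmetric channel with one user and one helper. These two papers let the gains scale with the power, which we do not, but they involve only two transmitters. We know of no earlier approximation of the general $K$-user region that holds for all powers.

In this paper, we give such an approximation. It is a polytope $\Rs$ with two auxiliary variables per user. For every gain vector, the capacity region lies within a constant of $\Rs$. Under an explicit condition on the gains, which holds almost everywhere and also for the degraded channel, $\Rs$ lies within $o(\log P_{\max})$ of the capacity region. For algebraic gains satisfying the same condition, the two regions are within a constant of each other.

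Several of the ingredients are known. Hiding each message under the jamming signals of the other users, while all jamming is aligned at the receiver, is the idea of \cite{xie1}. Nearly invariant sets of monomials come from asymptotic and real interference alignment \cite{cj,motahari}. Algebraic gains were used for alignment in \cite{eo}, and entropy estimates have replaced minimum distance estimates in \cite{wsv,stotz}. The language of signal levels is that of \cite{adt}, and our converse extends the accounting of \cite{xie1} to each level separately. The new step is to \emph{detune} the alignment. We first align the jamming signals at both terminals, which wastes them. We then perturb their common carriers. The alignment at the receiver survives, while the alignment at the wire-tapper breaks at a signal level that we are free to choose. Jamming that is paid for at a high level can thus be delivered to any lower level.

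We close with some notation. Sequences of length $n$ are written in bold, and sets in script. We write $R_\Ss=\sum_{k\in\Ss}R_k$, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$. The vector with entries $(R_k-c)^+$ is $(\Rm-c)^+$. Entropy is $H(\cdot)$, differential entropy is $\h(\cdot)$, and logarithms are binary.

\section{System Model and Problem Statement}
\label{sec:system}

The users are indexed by $\Ks=\{1,\dotsc,K\}$. In each channel use, the receiver and the wire-tapper observe
\begin{equation}
\label{eqn:channel}
Y=\sum_{k=1}^K X_k+N,\qquad Z=\sum_{k=1}^K g_kX_k+\sigma N',
\end{equation}
where $N,N'$ are standard Gaussian, $g_k>0$ and $\sigma\ge0$. This is the standard form of \cite{tekin1}, with wire-tapper gains $h_k=g_k^2/\sigma^2$. We allow $\sigma=0$, a noiseless wire-tapper. The parameters are known to all parties. User $k$ has the power constraint $\E\|\Xm_k\|^2\le nP_k$, and the users are numbered so that $P_1\ge\dotsb\ge P_K$. We regard $g=(g_1,\dotsc,g_K)$ as fixed. No constant in this paper depends on the powers or on $\sigma$.

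\subsection{The Secrecy Measure}

The messages $W_1,\dotsc,W_K$ are independent and uniform, and $W$ denotes all of them. Each encoder may use private randomness. The users share no randomness and have no feedback.

\begin{definition}
A rate vector $\Rm$ is achievable if there are codes whose rates tend to $\Rm$, whose average error probability tends to zero, and for which $\frac1nI(W;\Zm)\to0$. The \emph{secrecy capacity region} $\Cs$ is the closure of the set of achievable rate vectors.
\end{definition}

This is the perfect collective secrecy requirement of \cite{tekin1}. Our codes meet the stronger requirements $I(W;\Zm)\to0$ and $|X_k|\le\sqrt{P_k}$. A helper is a user with rate zero, so helpers are included in the model.

\subsection{Some Preliminary Definitions}

Define the \emph{levels} of the users and of the wire-tapper's noise by
\begin{equation}
\alpha_k=\tfrac12\log^+P_k,\qquad \beta=\log^+\sigma .
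\end{equation}
Let $J$ be the number of users with $\alpha_k>\beta$. Put $a_j=\alpha_j$ for $j\le J$, and $a_{J+1}=\beta$. \emph{Layer} $j\le J$ is the range of levels between $a_{j+1}$ and $a_j$. Users $1,\dotsc,j$ can reach it.

Users with the same gain form a \emph{class}. Let $\gamma_1,\dotsc,\gamma_d$ be the distinct gains, in order of first appearance in $g_1,g_2,\dotsc$. For $\Ss\subseteq\Ks$, let $d_j(\Ss)$ be the number of classes that contain a user $k\in\Ss$ with $k\le j$, and let $d_j=d_j(\Ks)$. If all gains are distinct, then $d_j=j$.

\begin{definition}
\label{def:region}
$\Rs$ is the set of $\Rm\ge0$ for which there are $u_1,\dotsc,u_J\ge0$ and $v_1,\dotsc,v_J\ge0$ such that
\begin{align}
\sum_{j\le m}v_j&\le\sum_{j\le m}(d_j-1)u_j, &&1\le m\le J,\label{eqn:R1}\\
R_\Ss+\sum_{j=m}^Ju_j&\le a_m+\sum_{j<m}d_j(\Ss)v_j, &&1\le m\le J+1,\quad \Ss\subseteq\Ks,\label{eqn:R2}\\
\sum_{k\ge m}R_k&\le\alpha_m, &&J<m\le K.\label{eqn:R3}
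\end{align}
\end{definition}

Here $u_j$ is the number of bits of jamming that the receiver sees in layer $j$. The number $v_j$ is the \emph{cover} in layer $j$, that is, the number of bits that each class can hide there. By \eqref{eqn:R1}, a bit of jamming yields $d_j-1$ bits of cover, to be used in the same layer or in a lower one. Constraint \eqref{eqn:R2} cuts the received signal at level $a_m$. Above the cut the messages are limited by the cover, and below it they share $a_m$ bits with the jamming.

\begin{definition}
The gains are \emph{nonresonant} if the $d(d-1)+1$ numbers $1$ and $\gamma_s/\gamma_t$, $s\ne t$, are linearly independent over $\Q$.
\end{definition}

Almost every $g$ is nonresonant, since each of the countably many possible relations holds on a null set. The degraded channel, for which $d=1$, is nonresonant. Nonresonant algebraic gains are dense. For example, take $\gamma_t$ to be any positive rational multiple of the cube root of the $t$th prime \cite{besicovitch}.

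\section{Achievable Secrecy Rate Regions}
\label{sec:ach}

\begin{theorem}
\label{thm:inner}
Let the gains be nonresonant.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is a constant $c=c(g,\epsilon)$ such that $(\Rm-\epsilon\alpha_1-c)^+\in\Cs$ for all powers, all $\sigma$ and all $\Rm\in\Rs$.
\item[(b)] If the gains are algebraic numbers, there is a constant $c=c(g)$ such that $(\Rm-c)^+\in\Cs$ for all powers, all $\sigma$ and all $\Rm\in\Rs$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Both parts use the same scheme, with different parameters.

\subsection{Two Lemmas}

The first lemma is a simple form of the standard random coding theorem for this channel \cite{yassaee}.

\begin{lemma}
\label{lem:coding}
Let $V_k$, $k\in\As$, be independent inputs with finite alphabets to a memoryless channel with outputs $Y,Z$. Suppose that $\Lambda>I(V_\As;Z)$, and that $R_\Ss+|\Ss|\Lambda<I(V_\Ss;Y|V_{\As\setminus\Ss})$ for all nonempty $\Ss\subseteq\As$. Then these rates are achievable with $I(W;\Zm)\to0$.
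\end{lemma}
\begin{IEEEproof}
Give each message of each user $2^{n\Lambda}$ random codewords, one of which is sent at random. The receiver decodes all codewords by the multiple access coding theorem.

Now fix the messages, and replace the users' codewords by i.i.d.\ sequences, one user at a time. When user $k$ is replaced, the other users' sequences are i.i.d.\ after averaging over their codebooks, and are independent of the codebook of user $k$. Moreover $I(V_k;Z,V_{\As\setminus\{k\}})\le I(V_\As;Z)<\Lambda$. By the soft covering lemma \cite{cuff}, the expected change in the law of $\Zm$ is exponentially small in total variation. Hence some code has vanishing error probability and makes $(W,\Zm)$ exponentially close to independent. By \cite[Lemma 1]{cn}, this implies $I(W;\Zm)\to0$.
\end{IEEEproof}

The second lemma supplies the carriers.

\begin{lemma}
\label{lem:carriers}
For every $\eta_0<1$ there are vectors $\theta\in\mathbb R^{D}$ and $\phi\in\mathbb R^{D_0}$, each with rationally independent entries, and integer $D\times D_0$ matrices $M_1,\dotsc,M_d$, such that $\eta\triangleq D_0/D\in[\eta_0,1]$ and
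\begin{equation}
\label{eqn:carriers}
\gamma_t\,\theta\T M_t=\phi\T,\qquad t=1,\dotsc,d .
\end{equation}
If the gains are algebraic, we can take $\theta$ and $\phi$ to be bases of the field $\F=\Q(\gamma_1,\dotsc,\gamma_d)$, so that $\eta=1$.
\end{lemma}
\begin{IEEEproof}
Let $E_p$ be the rational span of the monomials of degree at most $p$ in $1/\gamma_1,\dotsc,1/\gamma_d$. Its dimension is at most $(p+1)^d$, so it does not grow exponentially. Hence $\dim E_p\ge\eta_0\dim E_{p+1}$ for some $p$. For algebraic gains, choose $p$ so large that $E_p=E_{p+1}=\F$. Let $\theta$ be a basis of $E_{p+1}$ and $\phi$ a basis of $E_p$. Since $\gamma_t^{-1}E_p\subseteq E_{p+1}$, there are rational matrices satisfying \eqref{eqn:carriers}. Multiplying $\phi$ by a suitable integer makes them integer matrices.
\end{IEEEproof}

By \eqref{eqn:carriers}, each $M_t$ is injective on integer vectors, and the matrices
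\begin{equation}
\label{eqn:A}
A_s\triangleq\gamma_sM_s-\gamma_1M_1\quad\text{satisfy}\quad \theta\T A_s=0 .
\end{equation}
In the rest of this section, $C$ denotes a positive constant that depends only on $g$ and on the objects chosen in Lemma \ref{lem:carriers}. Its value may change from one occurrence to the next.

\subsection{Coding Scheme}

The signal in one channel use is a superposition of $L$ independent \emph{streams} and a low-level signal. Stream $\nu$ has a \emph{type} $(i_\nu,j_\nu)$, where $i_\nu\le j_\nu\le J$ and $d_{i_\nu}\ge2$. It also has an alphabet size $Q_\nu\ge1$, and we put $\tau_\nu=D\log Q_\nu$. We drop the index $\nu$ when discussing one stream, and write $r=d_i$.

\begin{enumerate}
\item Choose \emph{multipliers} $\omega\in[0,1]$ and $\zeta\in[0,1]^D$ for the stream. They are part of the code and are known to all parties. With a scale factor $\rho\le1$ fixed below, the detuned carrier is
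\begin{equation}
\label{eqn:lambda}
\lambda=\frac{\rho}{Q}\left(2^{a_i}\omega\,\theta+2^{a_j}\zeta\right)\in\mathbb R^D .
\end{equation}

\item For $t=1,\dotsc,r$, the strongest user of class $t$ sends the jamming signal $\lambda\T U_t$, where $U_t$ is uniform on $\{0,\dotsc,Q-1\}^D$. The index of this user is at most $i$. The $U_t$ are private, and are drawn afresh in each channel use.

\item Each user $k\le j$ sends the message signal
\begin{equation}
\label{eqn:message}
\frac1{g_k}\sum_{s=2}^r\lambda\T A_sV_{k,s}
=\frac{\rho\,2^{a_j}}{g_kQ}\sum_{s=2}^r\zeta\T A_sV_{k,s},
\end{equation}
where the $V_{k,s}$ are uniform on $\{0,\dotsc,Q-1\}^{D_0}$. The equality follows from \eqref{eqn:A}. Thus the message signal lies at level $a_j$, although it is built from carriers at level $a_i$.

\item In addition to the streams, each user $k$ sends $F_k/2$, where $F_k$ is uniform on $\{0,\dotsc,2^{\lfloor b_k\rfloor}-1\}$ and $b_k=\min\{\alpha_k,\beta\}$.
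\end{enumerate}

All of these symbols are independent. Let $V_k$ consist of $F_k$ and of the symbols $V_{k,s}$ of all streams. We shall apply Lemma \ref{lem:coding} to the $V_k$, regarding the jamming as part of the channel.

Only users $k\le J$ take part in streams, and for them $2^{\alpha_k}=\sqrt{P_k}$. Each stream adds at most $C\rho\,2^{\alpha_k}$ to the amplitude of user $k$. Also $F_k/2\le\sqrt{P_k}/2$ for every $k$. The choice $\rho=1/(C(L+1))$, with $C$ large, therefore ensures $|X_k|\le\sqrt{P_k}$.

The jamming and the cover provided by the streams are
\begin{equation}
u_i^*=\sum_{\nu:\,i_\nu=i}\tau_\nu,\qquad
v_j^*=\sum_{\nu:\,j_\nu=j}(d_{i_\nu}-1)\tau_\nu .
\end{equation}

\subsection{The Leakage to the Wire-Tapper}

One stream contributes $\sum_{t=1}^r\gamma_t\lambda\T\tilde U_t$ to $Z$, where
\begin{equation}
\tilde U_1=U_1-M_1\sum_{k\le j}\sum_{s=2}^rV_{k,s},\qquad
\tilde U_s=U_s+M_s\sum_{k\le j}V_{k,s}\quad(2\le s\le r).
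\end{equation}
Each entry of $\tilde U_t$ takes at most $CQ$ values. So the information that $(\tilde U_1,\dotsc,\tilde U_r)$ carries about the message symbols is at most $rD\log(CQ)-rD\log Q$, which is bounded independently of $Q$.

If $\beta=0$, all $F_k$ vanish. Otherwise $\sigma=2^\beta$, and $\sum_kg_kF_k/2$ is at most $C\sigma$, so it leaks at most $C$ bits through the noise $\sigma N'$. Adding up, for all values of the multipliers,
\begin{equation}
\label{eqn:leak}
I(V_\Ks;Z)\le C(L+1).
\end{equation}
The same proof applies if some of the $V_k$ are set to zero.

\subsection{The Rates at the Receiver}

Fix a nonempty $\Ss\subseteq\Ks$. Let $\Psi_0$ be the sum of all jamming signals, and let $\Psi$ be $\Psi_0$ plus the message and low-level signals of the users in $\Ss$. For every value of $V_{\Ss^c}$,
\begin{equation}
\label{eqn:rate1}
I(V_\Ss;Y|V_{\Ss^c})=\h(\Psi+N)-\h(\Psi_0+N).
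\end{equation}
The jamming in a stream reaches the receiver only through $U=\sum_tU_t$, whose entries take at most $KQ$ values. Hence
\begin{equation}
\label{eqn:rate2}
\h(\Psi_0+N)\le\h(N)+H(\Psi_0)\le\sum_{j=1}^Ju_j^*+C(L+1).
\end{equation}
Let $p$ be the density of $\Psi+N$, let $\Psi'$ be an independent copy of $\Psi$, and let $\varphi$ be the centered Gaussian density of variance $2$. By Jensen's inequality,
\begin{equation}
\label{eqn:rate3}
\h(\Psi+N)\ge-\log\kappa_\Ss,\qquad\text{where}\quad\kappa_\Ss\triangleq\int p^2=\E\,\varphi(\Psi-\Psi').
\end{equation}

In each stream, let $T_{t,s}$ be the sum of $V_{k,s}$ over the users $k\in\Ss$ of class $t$ with $k\le j$, and let $T$ be the collection of these sums. A bar will denote the difference between the two copies of a symbol. Then
\begin{equation}
\label{eqn:diff}
\Psi-\Psi'=\rho\sum_{\nu=1}^L\left(2^{a_{i_\nu}}\omega_\nu x_\nu+2^{a_{j_\nu}}\zeta_\nu\T w_\nu\right)+\frac12\sum_{k\in\Ss}\bar F_k,
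\end{equation}
where, for each stream,
\begin{equation}
x=\frac{\theta\T\bar U}{Q},\qquad
w=\frac1Q\left(\bar U+\sum_{t=1}^d\frac1{\gamma_t}\sum_{s=2}^rA_s\bar T_{t,s}\right).
\end{equation}

\begin{lemma}
\label{lem:separate}
If $x=0$, then $\bar U=0$. If $w=0$, then $\bar T=0$. The events $\bar U=0$ and $\bar T=0$ are independent. Their probabilities are at most $2^{-\tau}$ and $2^{-\tau'}$, respectively, where $\tau'\triangleq\eta\,d_j(\Ss)(r-1)\tau$.
\end{lemma}
\begin{IEEEproof}
The first claim holds because the entries of $\theta$ are rationally independent. Next, each entry of $Qw$ is an integer combination of $1$ and the ratios $\gamma_s/\gamma_t$, $s\ne t$. If $w=0$, nonresonance forces all coefficients to vanish.

For $2\le s\le r$ and $s\ne t$, the coefficient of $\gamma_s/\gamma_t$ is $M_s\bar T_{t,s}$, so $\bar T_{t,s}=0$. For $2\le t\le r$, the coefficient of $\gamma_1/\gamma_t$ is $-M_1\sum_s\bar T_{t,s}$, so $\bar T_{t,t}=0$ as well.

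Finally, $U$ and $T$ are independent. No value of $U$ has probability above $Q^{-D}$. Exactly $d_j(\Ss)(r-1)$ of the sums $T_{t,s}$ are nonempty. They are independent, and none of them takes any value with probability above $Q^{-D_0}$.
\end{IEEEproof}

We now draw all multipliers independently and uniformly. Let
\begin{equation}
\mu=\max_\nu\max\left\{2^{a_{i_\nu}}|x_\nu|,\;2^{a_{j_\nu}}\|w_\nu\|_\infty\right\},\qquad b_\Ss=\max_{k\in\Ss}b_k,
\end{equation}
with $\mu=0$ if there are no streams. Condition on the symbols of the streams. Integrating over the multiplier whose coefficient in \eqref{eqn:diff} is $\pm\rho\mu$ shows that the mean of $\varphi(\Psi-\Psi')$ is at most $1/(\rho\mu)$. Alternatively, we can average over an $F_k$ with $b_k=b_\Ss$. Since $\sum_{l\in\mathbb Z}\varphi(y+l/2)\le3$ for every $y$, this gives the bound $6\cdot2^{-b_\Ss}$. Thus the mean of $\kappa_\Ss$ over the multipliers satisfies
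\begin{equation}
\label{eqn:kappa}
\E\,\kappa_\Ss\le\frac6\rho\,\E\min\{1/\mu,\,2^{-b_\Ss}\}.
\end{equation}

Assign to each stream a \emph{jamming symbol} $U$, of size $\tau$, in layer $i$, and a \emph{message symbol} $T$, of size $\tau'$, in layer $j$. The total size of the symbols in layers $1,\dotsc,m-1$ is
\begin{equation}
e_m=\sum_{j<m}\left(u_j^*+\eta\,d_j(\Ss)v_j^*\right).
\end{equation}
Define
\begin{equation}
E_\Ss=\min\{a_1+e_1,\;\dotsc,\;a_J+e_J,\;b_\Ss+e_{J+1}\}.
\end{equation}

\begin{lemma}
\label{lem:reduction}
Let $\Rm\in\Rs$, with auxiliary variables $u,v$. Suppose that $u_j^*\le u_j$ and $v_j^*\ge v_j-\Delta$ for all $j$, where $\Delta\ge0$. Suppose also that, for some $C_*\ge1$ and all nonempty $\Ss$,
\begin{equation}
\label{eqn:goal}
\E\min\{1/\mu,\,2^{-b_\Ss}\}\le C_*2^{-E_\Ss}.
\end{equation}
Then $(\Rm-c')^+\in\Cs$, where $c'=C(L+1)+\log C_*+K^2\Delta+K^2(1-\eta)\alpha_1$.
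\end{lemma}
\begin{IEEEproof}
By Markov's inequality, there is a choice of multipliers for which $\kappa_\Ss\le2^K\E\,\kappa_\Ss$ for all $2^K-1$ nonempty sets $\Ss$. Fix it. Since $\log(1/\rho)\le C(L+1)$, equations \eqref{eqn:rate1}--\eqref{eqn:rate3}, \eqref{eqn:kappa} and \eqref{eqn:goal} give
\begin{equation}
\label{eqn:rate4}
I(V_\Ss;Y|V_{\Ss^c})\ge E_\Ss-\sum_{j=1}^Ju_j^*-C(L+1)-\log C_* .
\end{equation}
From \eqref{eqn:R2} with $m=1$ and from \eqref{eqn:R1}, we have $\sum_ju_j\le\alpha_1$ and $\sum_jv_j\le K\alpha_1$. Hence, by \eqref{eqn:R2}, for $1\le m\le J+1$,
\begin{align}
a_m+e_m-\sum_{j=1}^Ju_j^*
&=a_m-\sum_{j=m}^Ju_j^*+\eta\sum_{j<m}d_j(\Ss)v_j^*\nonumber\\
&\ge R_\Ss-K^2\Delta-K^2(1-\eta)\alpha_1 .\label{eqn:rate5}
\end{align}
If $\Ss$ contains a user $k\le J$, then $b_\Ss=\beta=a_{J+1}$, so \eqref{eqn:rate5} covers every term in $E_\Ss$. Otherwise $b_\Ss\ge R_\Ss$ by \eqref{eqn:R3}, and $e_{J+1}=\sum_ju_j^*$, which covers the last term. In both cases the right side of \eqref{eqn:rate4} is at least $R_\Ss-\Gamma$, where $\Gamma\ge0$ has the same form as $c'$.

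Let $\Lambda$ be the right side of \eqref{eqn:leak} plus one, and put $c'=\Gamma+\Lambda+1$. Users with $R_k\le c'$ set $V_k=0$ and only jam. For every nonempty set $\Ss$ of the remaining users,
\[
\sum_{k\in\Ss}(R_k-c')+|\Ss|\Lambda<R_\Ss-\Gamma .
\]
Lemma \ref{lem:coding} completes the proof.
\end{IEEEproof}

It remains to choose the streams. Given $u,v$ satisfying \eqref{eqn:R1}, there are numbers $f_{ij}\ge0$, defined for $i\le j\le J$ with $d_i\ge2$, such that
\begin{equation}
\label{eqn:flow}
\sum_jf_{ij}\le u_i,\qquad \sum_i(d_i-1)f_{ij}=v_j .
\end{equation}
Indeed, serve the demands $v_1,v_2,\dotsc$ in this order, taking $v_j$ from the supplies $(d_i-1)u_i$ with $i\le j$. By \eqref{eqn:R1}, the supplies never run out.

\subsection{General Gains: Proof of Theorem \ref{thm:inner}(a)}

Choose the carriers so that $K^2(1-\eta)\le\epsilon/2$. Use one alphabet size $Q\ge2$ for all streams, and take $\lfloor f_{ij}/\tau\rfloor$ streams of type $(i,j)$. By \eqref{eqn:flow}, $u_j^*\le u_j$ and $v_j^*\ge v_j-K^2\tau$. Also $L\le\alpha_1/\tau$. Fix $Q$ so large that the term $CL$ in Lemma \ref{lem:reduction} is at most $\epsilon\alpha_1/2$. This is possible because $C$ does not depend on $Q$.

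Now $x$ and $w$ range over finite sets that depend only on $g$ and $\epsilon$. So there is a $\delta\in(0,1]$ that is a lower bound for all nonzero values of $|x|$ and $\|w\|_\infty$. Let $m$ be the first layer that contains a symbol whose two copies differ. By Lemma \ref{lem:separate}, $\mu\ge\delta\,2^{a_m}$. By the same lemma, the copies agree in all of the layers $1,\dotsc,m-1$ with probability at most $2^{-e_m}$. Therefore
\begin{equation}
\E\min\{1/\mu,\,2^{-b_\Ss}\}\le\frac1\delta\sum_{m=1}^J2^{-a_m-e_m}+2^{-b_\Ss-e_{J+1}}\le\frac{K+1}{\delta}\,2^{-E_\Ss}.
\end{equation}
Lemma \ref{lem:reduction} gives the result. \hfill$\square$

\subsection{Algebraic Gains: Proof of Theorem \ref{thm:inner}(b)}

Take $\theta$ and $\phi$ to be bases of $\F$, so that $\eta=1$ and $D=[\F:\Q]$. For each type $(i,j)$, use exactly \emph{two} streams, both with alphabet size $Q=\lfloor2^{f_{ij}/(2D)}\rfloor$. Then $f_{ij}-2D\le2\tau\le f_{ij}$. Hence $u_j^*\le u_j$, $v_j^*\ge v_j-2DK^2$ and $L\le2K^2$. By Lemma \ref{lem:reduction}, it suffices to prove \eqref{eqn:goal} with a constant $C_*$. The alphabets are now unbounded, so we need a sharper form of Lemma \ref{lem:separate}.

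\begin{lemma}
\label{lem:small}
For each stream and each $\xi>0$,
\begin{equation}
\label{eqn:small}
\Pr\{|x|\le\xi\}\le C\max\{\xi,2^{-\tau}\},\qquad
\Pr\{\|w\|_\infty\le\xi\mid\bar U\}\le C\max\{\xi,2^{-\tau'}\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $z\in\F$ be a nonzero integer combination of fixed elements of $\F$, with coefficients at most $CQ$ in absolute value. Its denominator is bounded, so its norm is at least $1/C$ in absolute value. All of its conjugates have modulus at most $CQ$. Hence, for an embedding $\iota:\F\to\mathbb C$,
\begin{equation}
\label{eqn:liouville}
|\iota(z)|\ge Q^{1-D}/C\quad\text{if $\iota$ is real},\qquad
|\iota(z)|^2\ge Q^{2-D}/C\quad\text{otherwise}.
\end{equation}
Let $G$ be uniform on $\{0,\dotsc,Q-1\}^D$, and let $\xi\le1$. By \eqref{eqn:liouville}, a disc of radius $\xi Q$ contains at most $C(1+\xi Q^D)$ of the $Q^D$ values of $\iota(\theta\T G)$ if $\iota$ is real, and at most $C(1+\xi^2Q^D)$ otherwise. Consequently, for every $\xi>0$ and every such disc,
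\begin{equation}
\label{eqn:disc}
\Pr\{\iota(\theta\T G)\text{ lies in the disc}\}\le C\max\{\xi,Q^{-D}\}.
\end{equation}
The same holds with $\phi$ in place of $\theta$. Taking $G=U_1$ and conditioning on all other symbols proves the first bound in \eqref{eqn:small}.

The second bound is trivial if $d_j(\Ss)=0$, since then $\tau'=0$. Otherwise pick $k\in\Ss$ with $k\le j$. By nonresonance $\gamma_2/\gamma_1$ is irrational, so some embedding $\iota$ does not fix it. Applying $\iota$ to \eqref{eqn:carriers} gives
\begin{equation}
\iota(\theta)\T A_2=\left(\frac{\gamma_2}{\iota(\gamma_2)}-\frac{\gamma_1}{\iota(\gamma_1)}\right)\iota(\phi)\T,
\end{equation}
and the factor in parentheses is nonzero. Condition on all symbols other than $V_{k,2}$, and multiply $w$ by $\iota(\theta)\T$. We see that $\|w\|_\infty\le\xi$ confines $\iota(\phi\T V_{k,2})$ to a disc of radius $C\xi Q$. By \eqref{eqn:disc}, this has probability at most $C\max\{\xi,Q^{-D}\}$.

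Next, \eqref{eqn:liouville} applies to the entries of $Qw$. So there is a constant $c_0>0$ such that $w\ne0$ implies $\|w\|_\infty\ge c_0Q^{-D}$. If $\xi\ge c_0Q^{-D}$, the bound just obtained is at most $C\xi$. If $\xi<c_0Q^{-D}$, the event in question forces $w=0$. By Lemma \ref{lem:separate}, it then has conditional probability at most $2^{-\tau'}$.
\end{IEEEproof}

List the $2L$ symbols, and let the $l$th have size $s_l$ and level $y_l$. Here the level of a symbol in layer $j$ is $a_j$. The streams are independent and $L$ is bounded, so Lemma \ref{lem:small} gives
\begin{equation}
\Pr\{\mu\le2^y\}\le C\,2^{-f(y)},\qquad\text{where}\quad f(y)\triangleq\sum_{l=1}^{2L}\min\{s_l,(y_l-y)^+\}.
\end{equation}
It follows that
\begin{equation}
\label{eqn:integral}
\E\min\{1/\mu,\,2^{-b_\Ss}\}=\ln2\int_{b_\Ss}^\infty2^{-y}\Pr\{\mu<2^y\}\,dy\le C\int_{b_\Ss}^\infty2^{-y-f(y)}\,dy .
\end{equation}
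The function $y+f(y)$ is piecewise linear, with at most $4L+1$ pieces. The symbols come in pairs of equal size and level, so all of its slopes are odd integers. In particular, no piece is flat. The last integral is therefore at most $C\,2^{-y^*-f(y^*)}$, where $y^*$ is the largest minimizer of $y+f(y)$ on $[b_\Ss,\infty)$.

Suppose that some symbol has $y_l>y^*$ and $s_l\ge y_l-y^*$. Then $f(y_l)\le f(y^*)-(y_l-y^*)$, so $y_l$ is a larger minimizer, a contradiction. Hence every symbol with level above $y^*$ contributes its full size to $f(y^*)$. Let $m\le J$ be the first index with $a_m\le y^*$. Then $y^*+f(y^*)\ge a_m+e_m$. If there is no such index, then $y^*+f(y^*)\ge b_\Ss+e_{J+1}$. In either case $y^*+f(y^*)\ge E_\Ss$, which proves \eqref{eqn:goal}. \hfill$\square$

\section{Approximate Secrecy Capacity Region}
\label{sec:out}

We now prove the matching outer bound. It needs no condition on the gains.

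\begin{theorem}
\label{thm:outer}
For every $g$ there is a constant $c=c(g)$ such that $(\Rm-c)^+\in\Rs$ for all powers, all $\sigma$ and all $\Rm\in\Cs$.
\end{theorem}

The variables $u_j$ and $v_j$ will be read off from the code. For a random vector $\Am\in\mathbb R^n$ of finite power and a discrete random variable $T$, define the information in $\Am$ above level $y$, and in layer $j$, by
\begin{equation}
\Hs_y(\Am|T)=\tfrac1nI(\Am;\Am+2^y\Nm|T),\qquad
\Ls_j(\Am|T)=\Hs_{a_{j+1}}(\Am|T)-\Hs_{a_j}(\Am|T).
\end{equation}
Here $\Nm$ is a standard Gaussian vector, independent of everything else.

\begin{lemma}
\label{lem:levels}
Let $\Am$ and $\Bm$ be conditionally independent given $T$. Then:
\begin{enumerate}
\item[(i)] $0\le\Hs_y(\Am|T)-\Hs_{y'}(\Am|T)\le y'-y$ for $y\le y'$;
\item[(ii)] $\Hs_y(\Am+\Bm|T)\le\Hs_y(\Am|T)+\Hs_y(\Bm|T)$;
\item[(iii)] $\Ls_j(\Am+\Bm|T)\ge\Ls_j(\Am|T)$;
\item[(iv)] $|\Hs_y(\gamma\Am|T)-\Hs_y(\Am|T)|\le|\log\gamma|$ for $\gamma>0$;
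\item[(v)] $\Hs_y(\Am|T)\le\frac12\log\left(1+4^{-y}\E\|\Am\|^2/n\right)$;
\item[(vi)] $\Hs_y(\Am|T)-\Hs_y(\Am|T,T')=\frac1nI(T';\Am+2^y\Nm|T)$ for any discrete $T'$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $\Hs_y(\Am|T)=\frac1n\h(\Am+2^y\Nm|T)-y-\frac12\log2\pi e$. This gives (vi), and the Gaussian entropy bound gives (v). Let $\Nm''$ be independent Gaussian noise with variance $4^{y'}-4^y$ per entry. Then
\begin{equation}
\Hs_y(\Am|T)-\Hs_{y'}(\Am|T)=y'-y-\tfrac1nI(\Nm'';\Am+2^y\Nm+\Nm''|T).
\end{equation}
This gives the upper bound in (i), and data processing gives the lower bound. Adding $\Bm$ to $\Am$ can only decrease the last mutual information, which is (iii). This is the submodularity of the entropy of sums \cite{madiman}. Part (ii) follows from the chain rule, on revealing $\Bm$ in the term for $\Am$. Part (iv) follows from (i), since $\Hs_y(\gamma\Am|T)=\Hs_{y-\log\gamma}(\Am|T)$.
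\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:outer}]
Let $\Rm\in\Cs$. By Fano's inequality, there is a code such that
\begin{equation}
\label{eqn:fano}
\tfrac1nI(W;\Zm)\le1,\qquad R_\Ss\le\tfrac1nI(W_\Ss;\Ym|W_{\Ss^c})+1\quad\text{for all }\Ss .
\end{equation}
Below, $O(1)$ denotes a quantity bounded in terms of $g$ alone. For $\Ts\subseteq\Ks$, write $\Xm_\Ts=\sum_{k\in\Ts}\Xm_k$. Let $\tilde\Zm=\sum_kg_k\Xm_k$. The inputs are conditionally independent given any set of messages.

For a class $\Gs$ and a layer $j$, define
\begin{equation}
u_j=\Ls_j(\Xm_\Ks|W),\qquad u_{\Gs,j}=\Ls_j(\Xm_\Gs|W),\qquad z_j=\Ls_j(\tilde\Zm|W).
\end{equation}
Say that $\Gs$ is \emph{present} in layer $j$ if it contains a user $k\le j$. There are $d_j$ such classes. If $\Gs$ is not present, its users have powers at most $4^{a_{j+1}}$, so $u_{\Gs,j}=O(1)$ by (v). Put
\begin{equation}
v_j'=\Big(z_j-\min_{\Gs\text{ present in }j}u_{\Gs,j}\Big)^+ .
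\end{equation}

\emph{The cover is limited by the jamming.} By (iii) and (iv), $u_{\Gs,j}\le u_j$ and $u_{\Gs,j}\le z_j+O(1)$. The second inequality shows that removing the positive part changes $v'_j$ by only $O(1)$. By (ii), (iv) and (v),
\begin{equation}
\sum_{j\le m}z_j\le\Hs_{a_{m+1}}(\tilde\Zm|W)\le\sum_\Gs\Hs_{a_{m+1}}(\Xm_\Gs|W)+O(1)
=\sum_{j\le m}\ \sum_{\Gs\text{ present in }j}u_{\Gs,j}+O(1).
\end{equation}
Subtracting the smallest term in each layer leaves $d_j-1$ terms, each at most $u_j$. Thus
\begin{equation}
\label{eqn:conv1}
\sum_{j\le m}v_j'\le\sum_{j\le m}(d_j-1)u_j+O(1).
\end{equation}

\emph{The messages are limited by the cover.} Fix $\Ss$ and $m\le J+1$. For $y\ge\beta$ we have $2^y\ge\sigma$, so $\tilde\Zm+2^y\Nm$ is a degraded version of $\Zm$. By (vi) and \eqref{eqn:fano},
\begin{equation}
0\le\Hs_y(\tilde\Zm|W_{\Ss^c})-\Hs_y(\tilde\Zm|W)\le1 .
\end{equation}
Together with (iii) and (iv), this gives, for every class and every layer,
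\begin{equation}
\label{eqn:conv2}
\Ls_j(\Xm_\Gs|W_{\Ss^c})\le\Ls_j(\tilde\Zm|W_{\Ss^c})+O(1)\le z_j+O(1).
\end{equation}
For a class $\Gs$ that meets $\Ss$, let $k$ be the first user in $\Ss\cap\Gs$, and let
\begin{equation}
\psi_\Gs(y)=\Hs_y(\Xm_\Gs|W_{\Ss^c})-\Hs_y(\Xm_\Gs|W)=\tfrac1nI(W_{\Ss\cap\Gs};\Xm_\Gs+2^y\Nm|W_{\Ss^c}).
\end{equation}
Revealing $\Xm_{\Gs\setminus\Ss}$ shows that $\psi_\Gs(y)\le\Hs_y(\Xm_{\Ss\cap\Gs})$. By (v), this is $O(1)$ for $y\ge\alpha_k$. So $\psi_\Gs(a_m)=O(1)$ if $k\ge m$. If $k<m$, then $\Gs$ is present in the layers $k,\dotsc,m-1$, and \eqref{eqn:conv2} gives
\begin{equation}
\psi_\Gs(a_m)=\psi_\Gs(a_k)+\sum_{j=k}^{m-1}\left[\Ls_j(\Xm_\Gs|W_{\Ss^c})-u_{\Gs,j}\right]\le\sum_{j=k}^{m-1}v_j'+O(1).
\end{equation}
Now expand $I(W_\Ss;\Xm_\Ks+2^{a_m}\Nm|W_{\Ss^c})$ by the chain rule over the classes. In the term for $\Gs$, reveal the inputs of all other classes. We obtain
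\begin{equation}
\label{eqn:conv3}
\Hs_{a_m}(\Xm_\Ks|W_{\Ss^c})-\Hs_{a_m}(\Xm_\Ks|W)\le\sum_{\Gs:\,\Gs\cap\Ss\ne\emptyset}\psi_\Gs(a_m)\le\sum_{j<m}d_j(\Ss)v_j'+O(1).
\end{equation}

\emph{The cut at the receiver.} Since $a_m\ge\beta\ge0$, part (i) gives
\begin{align}
\Hs_0(\Xm_\Ks|W_{\Ss^c})&\le a_m+\Hs_{a_m}(\Xm_\Ks|W_{\Ss^c}),\\
\Hs_0(\Xm_\Ks|W)&\ge\Hs_\beta(\Xm_\Ks|W)=\Hs_{a_m}(\Xm_\Ks|W)+\sum_{j=m}^Ju_j .
\end{align}
The difference of the left sides is $\frac1nI(W_\Ss;\Ym|W_{\Ss^c})$. From \eqref{eqn:fano} and \eqref{eqn:conv3},
\begin{equation}
\label{eqn:conv4}
R_\Ss+\sum_{j=m}^Ju_j\le a_m+\sum_{j<m}d_j(\Ss)v_j'+O(1).
\end{equation}
The converse for the Gaussian multiple access channel gives \eqref{eqn:R3} up to $O(1)$.

\emph{Removing the error terms.} Let $c_1\ge0$ bound the error in \eqref{eqn:conv1}, and put $v_j=(v_j'-c_1)^+$. Since $\sum_{j\le m}v_j\le(\sum_{j\le m}v'_j-c_1)^+$, constraint \eqref{eqn:R1} holds exactly. With this $v$, constraints \eqref{eqn:R2} and \eqref{eqn:R3} hold up to some constant $c$. For $\Ss=\emptyset$, \eqref{eqn:R2} holds exactly, because (i) gives $\sum_{j\ge m}u_j\le a_m-\beta$.

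Given $\Ss$, let $\Ss'=\{k\in\Ss:R_k>c\}$. If $\Ss'$ is nonempty, then $\sum_{k\in\Ss}(R_k-c)^+\le R_{\Ss'}-c$, and $d_j(\Ss')\le d_j(\Ss)$. If it is empty, the sum is zero. In both cases $(\Rm-c)^+$ satisfies \eqref{eqn:R2}. The same argument gives \eqref{eqn:R3}.
\end{IEEEproof}

Theorems \ref{thm:inner} and \ref{thm:outer} together give the main result.

\begin{corollary}
\label{cor:main}
For nonresonant gains, the Hausdorff distance between $\Cs$ and $\Rs$ is $o(\log P_1)$ as $P_1\to\infty$, uniformly over $P_2,\dotsc,P_K\le P_1$ and $\sigma\ge0$. For nonresonant algebraic gains, it is bounded over all powers and all $\sigma\ge0$.
\end{corollary}

\begin{remark}
The constraints defining $\Rs$ are homogeneous. Let $P_k=P^{\bar\alpha_k}$ and $\sigma^2=P^{\bar\beta}$, with $\bar\alpha_k,\bar\beta\ge0$, and let the gains be nonresonant. As $P\to\infty$, the region $\Cs/(\frac12\log P)$ converges to the polytope of Definition \ref{def:region} with levels $\bar\alpha_k$ and $\bar\beta$. That polytope is therefore the secure generalized degrees of freedom region.
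\end{remark}

\section{Numerical Results and Observations}
\label{sec:results}

We evaluate $\Rs$ in four cases. The gains are distinct in all but the first.

\emph{The degraded channel.} If $d=1$, then \eqref{eqn:R1} forces $v=0$, and $\Rs$ is described by $R_\Ss\le\min\{\beta,\max_{k\in\Ss}\alpha_k\}$. Secrecy then comes only from the wire-tapper's noise. This agrees, up to a constant, with the sum capacity found in \cite{tekin1}.

\emph{Equal powers.} Let $\alpha_k=\alpha>\beta$ for all $k$. We may move all jamming and cover to $j=K$, and $\Rs$ becomes
\begin{equation}
\sum_{k=1}^K\Big(R_k-(K-1)(\alpha-R_\Ks)\Big)^+\le\beta,\qquad R_\Ks\le\alpha .
\end{equation}
For $\beta=0$, this is the region $R_k\le(K-1)(\alpha-R_\Ks)$ of \cite{xie2}. In general, the largest sum rate is
\begin{equation}
\beta+\frac{K(K-1)}{K(K-1)+1}\,(\alpha-\beta).
\end{equation}

\emph{One weak user.} Let $\beta=0$. Let $M\ge2$ users have level $1$ and one user have level $a\in(0,1)$, in units of $\frac12\log P_1$. We ask whether the weak user can have the rate $a$, which it would have with no wire-tapper and no other users. By \eqref{eqn:R2}, this requires $u_{M+1}=0$ and $v_{M+1}\ge a$. Let $u$ and $v$ be the total jamming and cover in the other layers, and let $R$ be the sum rate of the strong users. The remaining constraints reduce to $v+a\le(M-1)u$, $R\le Mv$ and $R+a+u\le1$. The weak user can thus have its full rate if and only if $a\le1-1/M$, and the strong users then keep
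\begin{equation}
R=\frac{M(M-1)-M^2a}{M^2-M+1}.
\end{equation}
For $M=2$ and $a=1/4$, the weak user gets $1/4$ and the strong users share $1/3$. For $M=3$ and $a=1/2$, the weak user gets $1/2$ and the strong users share $3/14$. By Theorem \ref{thm:inner}, these rates are achievable to first order against a noiseless wire-tapper.

\emph{Three levels.} This case shows what detuning does. Let $\beta=0$, and let five users have levels $(1,1,b,b,a)$ with $0<a<b<1$. Consider
\begin{equation}
\Rm=\left(0,\,0,\,\tfrac{b-a}2,\,\tfrac{b-a}2,\,a\right),
\end{equation}
where the three weaker users attain the sum capacity they would have without secrecy. The cut $m=3$ forces $u_3=u_4=u_5=0$. The cuts $m=5$ and $m=6$ require $v_3+v_4\ge(b-a)/2$ and $v_5\ge a$. By \eqref{eqn:R1}, $u_2\ge(a+b)/2$, while the cut $m=1$ gives $u_2\le1-b$. The choice $u_2=(a+b)/2$, $v_4=(b-a)/2$, $v_5=a$ meets all constraints whenever these two bounds are compatible. Hence $\Rm\in\Rs$ if and only if $a+3b\le2$.

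In this example, all jamming is paid for in the top layer. At the wire-tapper, it covers the whole of the bottom layer but only half of the middle layer. Covering the entire middle layer on the way down would cost $b$ instead of $(a+b)/2$.

\section{Conclusions}

We have approximated the secrecy capacity region of the $K$-user GMAC-WT by one explicit polytope, for all powers and all noise levels at the wire-tapper. The gap is $o(\log P_{\max})$ for almost all gains, and it is a constant for a dense set of gains. The polytope gives a simple rule for cooperation. A bit of jamming in a layer reached by $r$ different gains costs one bit at the receiver. It yields $r-1$ bits of cover, which all classes can use at once, in that layer or in any lower one. No code does better, except for a bounded number of bits.

The results have limits. They do not give the exact region, even for the degraded channel. The constants depend on the gains, and we claim no uniformity in them. In particular, we do not treat gain ratios that grow with the power. For resonant gains we have only the outer bound. For transcendental gains, we do not know whether the gap is bounded. Finally, the scheme requires exact knowledge of the wire-tapper's gains, as does that of \cite{xie1}.

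\begin{thebibliography}{99}
\bibitem{shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, 1949.
\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.
\bibitem{leung} S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~4, 1978.
\bibitem{csiszar} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.
\bibitem{tekin1} E.~Tekin and A.~Yener, ``The Gaussian multiple access wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008; arXiv:cs/0605028.
\bibitem{tekin2} E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.
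\bibitem{ekrem} E.~Ekrem and S.~Ulukus, ``On the secrecy of multiple access wiretap channel,'' in \emph{Proc. Allerton Conf.}, 2008.
\bibitem{he} X.~He and A.~Yener, ``Providing secrecy with structured codes: Two-user Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.
\bibitem{xie1} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014; arXiv:1209.5370.
\bibitem{xie2} J.~Xie and S.~Ulukus, ``Secure degrees of freedom regions of multiple access and interference channels: The polytope structure,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016; arXiv:1404.7478.
\bibitem{baba} P.~Babaheidarian, S.~Salimi, and P.~Papadimitratos, ``Finite-SNR regime analysis of the Gaussian wiretap multiple-access channel,'' arXiv:1510.01258, 2015.
\bibitem{etw} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
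\bibitem{fw} R.~Fritschek and G.~Wunder, ``On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds,'' arXiv:1712.04274, 2017.
\bibitem{chen} J.~Chen and C.~Geng, ``Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper,'' arXiv:1812.10457, 2018.
\bibitem{cj} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.
\bibitem{motahari} A.~S. Motahari, S.~Oveis-Gharan, M.-A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{eo} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.
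\bibitem{wsv} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.
\bibitem{stotz} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866, 2015.
\bibitem{adt} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{besicovitch} A.~S. Besicovitch, ``On the linear independence of fractional powers of integers,'' \emph{J. London Math. Soc.}, vol.~15, 1940.
\bibitem{yassaee} M.~H. Yassaee and M.~R. Aref, ``Multiple access wiretap channels with strong secrecy,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2010.
\bibitem{cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
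\bibitem{cn} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, 2004.
\bibitem{madiman} M.~Madiman, ``On the entropy of sums,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2008.
\end{thebibliography}

\end{document}
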